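\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\hat{\mathbb E}}
\def\R{\mathbb R}
\def\V{\mathbb V}
\def\X{\mathbb X}
\def\T{\mathbf T}
\DeclareMathOperator{\dist}{dist}

\title{Anomalous exponents for the monotone scheme for G-equations,
with application to the Berry--Esseen and local forms of the robust
central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the sharp rate at which probabilities converge in Peng's robust central limit theorem. In every dimension, under non-degenerate covariance uncertainty, the error over all convex sets is $O(n^{-\lambda})$. Here $\lambda\in(0,\frac12)$ is the anomalous exponent of a one-dimensional Barenblatt equation. This order is attained both by lattice laws and by laws with densities. We also prove a local limit theorem. In it, the classical factor $n^{-d/2}$, the Gaussian density and Lebesgue measure are replaced by an anomalous power of $n$, a self-similar solution of the G-equation, and a translation invariant sublinear functional. As an application, we obtain the exact asymptotics of the largest probability with which a controlled martingale ends at a given site. The proofs rest on barriers for the monotone scheme and on a regularity estimate for its solutions.

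\medskip
\noindent\textit{MSC2020 subject classifications}: 60F05, 60G42, 35K55, 65M15.
\end{abstract}

\section{Introduction}

Peng's central limit theorem \cite{Peng} describes sums of random vectors whose conditional laws are only known to lie in a given family. The limit is the G-normal distribution, which is computed from a fully nonlinear parabolic equation. The speed of convergence has been studied for continuous test functions. Song \cite{Song} obtained an unspecified power of $n$, and Krylov \cite{Krylov20} allowed degenerate variances. Huang and Liang \cite{HL} treated the theorem as the convergence of a monotone scheme, and obtained $n^{-\beta/6}$ for $\beta$-H\"older functions in every dimension. Recently Song \cite{Song26} reached $n^{-1/2}\log n$ for Lipschitz functions on the line. The classical Berry--Esseen and local limit theorems, however, concern probabilities of sets. Step functions are considered at the end of \cite{HL}, but only under a linear expectation.

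In this paper we prove the Berry--Esseen theorem for convex sets, with its sharp rate, and the local limit theorem under sublinear expectations. \emph{Once the covariance is uncertain, neither theorem keeps its classical exponent.}

We first fix the setting. Let $X$ be a $d$-dimensional random vector under a sublinear expectation $\E$, with
$\E[\phi(X)]=\max_{\mu\in\Theta}\int\phi\,d\mu$ for a convex, weakly compact set $\Theta$ of laws. Let $\Sigma$ be the set of their covariance matrices, and put
\[
G(B):=\tfrac12\E[\langle BX,X\rangle]=\tfrac12\max_{a\in\Sigma}\operatorname{tr}(aB).
\]
If $\xi$ is G-normal under $\widetilde{\mathbb E}$, then $u(t,x)=P_t\phi(x):=\widetilde{\mathbb E}[\phi(x+\sqrt t\,\xi)]$ is the viscosity solution of the G-equation
\begin{equation}\label{pde}
\partial_tu-G(D^2u)=0
\end{equation}
with initial value $\phi$. We use the scheme of \cite{HL}, rescaled to have time step one:
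\[
\T\phi(x):=\E[\phi(x+X)].
\]
If $S_n=X_1+\dots+X_n$ is a sum of independent copies of $X$ in Peng's sense, then $\T^n\phi(x)=\E[\phi(x+S_n)]$. By dynamic programming, $\E$ is the supremum over all \emph{admissible} laws $\mathbb P$. These are the laws under which each $X_k$ has, given the past, a conditional law in $\Theta$. We write $\V=\sup\mathbb P$ for the upper probability, and call $\inf\mathbb P$ the lower probability. For $\xi$ we use the same notation, with the set $\Theta_G$ of laws representing $\xi$.

\begin{assumption}\label{ass}
(i) Every $\mu\in\Theta$ is centered, and $a\ge\underline\sigma^2I$ for all $a\in\Sigma$, where $\underline\sigma>0$.

(ii) $\E[|X|^p]<\infty$ for some $p>2$.
\end{assumption}

This assumption is in force throughout. Equation \eqref{pde} then has a unique self-similar solution
\begin{equation}\label{selfsim}
t^{-\alpha}\Psi(x/\sqrt t),\qquad \alpha>0,\quad \Psi(0)=1,\quad 0<\Psi(y)\le Ce^{-c|y|^2};
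\end{equation}
see Proposition \ref{known}. We measure the covariance uncertainty by
\begin{equation}\label{kappa}
\kappa:=\min_{|e|=1}\frac{\underline\sigma_e^2}{\bar\sigma_e^2},\qquad
\underline\sigma_e^2:=-\E[-(e\cdot X)^2],\quad \bar\sigma_e^2:=\E[(e\cdot X)^2].
\end{equation}
Thus $\kappa<1$ unless $\Sigma$ is a single matrix. Let $\lambda=\lambda(\kappa)$ be the exponent in \eqref{selfsim} for the one-dimensional function $G_\kappa(b):=\frac12(b^+-\kappa b^-)$.

\begin{remark}
The profile solves $G(D^2\Psi)+\frac12y\cdot D\Psi+\alpha\Psi=0$. Integration gives
$(\frac d2-\alpha)\int\Psi=\int G(D^2\Psi)\ge0$, so $\alpha\le\frac d2$. For $G_\kappa$ the last integral equals $\frac{1-\kappa}2\int(\Psi'')^-$. Hence $\lambda<\frac12$ whenever $\kappa<1$. The exponent $\lambda(\kappa)$ becomes arbitrarily small as $\kappa\to0$; see \cite{KPV,GPZ}.
\end{remark}

Our main result concerns the local behaviour of $S_n$ and the quantity
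\[
D_n:=\sup_A\big|\V(S_n/\sqrt n\in A)-\V(\xi\in A)\big|,
\]
where $A$ ranges over the convex Borel subsets of $\R^d$.

\begin{theorem}\label{main}
(i) (Berry--Esseen bound) If $\kappa<1$ and $p\ge4$, then
\[
D_n\le Cn^{-\lambda}\qquad(n\ge1).
\]
The same bound holds for lower probabilities. When $d=1$, $p\ge3$ suffices.

(ii) (Sharpness) Let $\kappa<1$ and let $e$ attain the minimum in \eqref{kappa}. Suppose that the laws of $e\cdot X$ under $\mu\in\Theta$ either are carried by one arithmetic progression, or have densities bounded by $C/(1+|s|)$. Then $D_n\ge cn^{-\lambda}$ for all large $n$. Every $G$ arises from a bounded $X$ of the first kind.

(iii) (Local limit theorem) Let $p>2\alpha$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\X=\R^d$, and some $\mu_0\in\Theta$ has $|\hat\mu_0(\theta)|<1$ for all $\theta\ne0$;
\item[(b)] $\X=\mathbb Z^d$ carries every $\mu\in\Theta$, and some $\mu_0\in\Theta$ has $|\hat\mu_0(\theta)|<1$ for all $\theta\notin2\pi\mathbb Z^d$.
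\end{itemize}
Then for every continuous, compactly supported $\phi\ge0$ on $\X$ there is a number $\mathcal M(\phi)$ such that
\[
\lim_{n\to\infty}\ \sup_{x\in\X}\Big|n^{\alpha}\,\E[\phi(x+S_n)]-\mathcal M(\phi)\,\Psi(x/\sqrt n)\Big|=0 .
\]
The functional $\mathcal M$ is monotone, sublinear and translation invariant, and $\mathcal M(\phi)>0$ unless $\phi=0$.
\end{theorem}

Assertion (iii) is proved in section \ref{sec-llt}, and assertions (i) and (ii) in section \ref{sec-rate}. Both proofs start from barriers for the scheme which are asymptotic to \eqref{selfsim}.

For (iii), the difficulty is that the laws in $\Theta$ may be atomic and mutually singular. The function $\T^n\phi$ could therefore have narrow peaks which the limit equation does not see. We exclude them by a counting argument.

For (i), we sum the errors of the scheme over dyadic time scales. This requires bounds on the probability of ending near the boundary of a convex set. Our bound for a general boundary loses a small power. We recover it by smoothing the set at a scale chosen according to its thickness. A dilation controls the cost of the smoothing.

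We now describe the earlier work on which we build. For a single law, (i) corresponds to Sazonov's bound $Cn^{-1/2}$ \cite{Sazonov}, and (iii) is the local limit theorem of Gnedenko and Stone \cite{Spitzer,Stone}. The anomalous exponent of Barenblatt's equation was analysed by Kamin, Peletier and V\'azquez \cite{KPV}. Armstrong and Trokhimtchouk \cite{AT} constructed \eqref{selfsim} for general homogeneous equations and proved the continuous-time counterpart of (iii). We use their theorem.

In discrete time, Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} showed that controlled martingales can concentrate at an anomalous rate. The result closest to (iii) is due to Armstrong and Zeitouni \cite{AZ}. For bounded steps, they proved that the optimal probability of ending in a fixed ball is $n^{-\alpha+o(1)}$. Comparing the discrete problem with self-similar solutions is their approach. To our knowledge, neither the limit in (iii) nor the sharp rate in (i) has been obtained before.

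We also use the mollification of supersolutions and the exchange of the scheme with the equation, as in \cite{Krylov97,BJ,HL}. Our counting argument is a form of the Aleksandrov--Bakelman--Pucci method; see \cite{Tso} for parabolic equations and \cite{KT} for difference operators. Unlike \cite{HL}, we do not treat mean uncertainty or degenerate covariances, and our constants are not explicit.

Section \ref{sec-app} gives the application to controlled martingales. Section \ref{sec-reg} contains the regularity estimates. Sections \ref{sec-scheme} and \ref{sec-rate} treat the barriers and the convergence rate. Section \ref{sec-special} discusses the line and half-spaces.

\medskip
\emph{Notation.} The constants $c,C>0$ depend on $\Theta$ and on parameters fixed in the context, but never on $n$ or $A$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\mu f(x)=\int f(x+y)\,\mu(dy)$. We often use that $\T$ is monotone and sublinear, so that $\T f-\T g\le\T(f-g)$. The family $\Theta_G$ satisfies Assumption \ref{ass} for every $p$, with the same $\Sigma$, and its operator is $P_1$. Estimates for $\T^n$ therefore also apply to $P_n$.

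\section{Application to controlled martingales}\label{sec-app}

Suppose that a controller chooses the law of each step from $\Theta$ after seeing the past, and wants to be at a given site at time $n$.

\begin{corollary}
In case (b) of Theorem \ref{main}(iii), there is $m>0$ such that, uniformly in $x\in\mathbb Z^d$,
\[
\sup_{\mathbb P}\mathbb P(x+S_n=0)=n^{-\alpha}\big(m\,\Psi(x/\sqrt n)+o(1)\big).
\]
\end{corollary}

\begin{proof}
Take $\phi=\mathbf 1_{\{0\}}$ in Theorem \ref{main}(iii).
\end{proof}

For example, let $\Theta$ consist of the symmetric laws on $\{-1,0,1\}$ with variance in $[\kappa,1]$, where $0<\kappa<1$. This is a lazy walk with a controlled holding probability, as in \cite{GPZ}. Its optimal return probability is asymptotic to $m\,n^{-\lambda(\kappa)}$. Case (a) covers the steps $\pm\sigma$, $\sigma\in[\underline\sigma,\bar\sigma]$, of the binomial tree in \cite{HL} when $\underline\sigma<\bar\sigma$. Indeed, their closed convex hull contains a law with a density.

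\begin{remark}
The moment threshold $2\alpha$ cannot be lowered. Suppose that $2<p<2\alpha$. Let $\Theta$ contain all centered laws with covariance in $\Sigma$ and $p$-th moment below a large constant. For each $x$, one of these laws has an atom of mass $c\langle x\rangle^{-p}$ at $-x$; the remaining mass can be taken Gaussian. Using this law in the last step gives $\V(S_n=0)\ge cn^{-p/2}$, which is not $O(n^{-\alpha})$.
\end{remark}

\section{Regularity estimates}\label{sec-reg}

We use two known facts about the G-equation.

\begin{proposition}\label{known}
(i) (\cite{Krylov87,Wang}) There is $\gamma\in(0,1)$ such that every bounded viscosity solution of \eqref{pde} in $(0,1]\times B(0,1)$ satisfies
\[
\|u\|_{C^{1+\gamma/2,\,2+\gamma}([1/2,1]\times B(0,1/2))}\le C\sup|u|.
\]

(ii) (\cite{AT}) There is a unique solution of the form \eqref{selfsim}. If $g$ is continuous and $0\le g\le Ce^{-c|x|^2}$, then $t^\alpha P_tg(\sqrt t\,\cdot)\to m\Psi$ locally uniformly as $t\to\infty$, for some $m\ge0$.
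\end{proposition}

By (i), the $C^{2+\gamma}$ norm of $\Psi$ on $B(y,1)$ also has Gaussian decay.

We turn to the scheme. In the rest of this section, $\X$ and $\mu_0$ are as in Theorem \ref{main}(iii). Integrals over $\X$ refer to Lebesgue or counting measure. The first lemma shows that a subsolution cannot be large only on a sparse set.

\begin{lemma}\label{contact}
Partition $\R^d$ into congruent cubes of a sufficiently small fixed side. Let $\eta\in(0,1)$, and let $w_0,\dots,w_n$ be continuous functions on $\X$ with
\[
|w_k|\le2,\qquad w_{k+1}\le\T w_k,\qquad w_n(0)>\eta .
\]
Then there are at least $c(\eta n)^{1+d/2}$ pairs $(k,K)$, with $1\le k\le n$ and $K$ a cube, such that $w_k>\eta/4$ at some point of $K\cap B(0,3\sqrt n)$.
\end{lemma}

\begin{proof}
For $b\in[\eta/4,\eta/2]$ and $y\in\R^d$ with $|y|^2\le\eta n/2$, set
\[
Q_k(x):=b+\frac{2(n-k)+|x-y|^2}{n}.
\]
We have $w_0\le Q_0$ and $w_n(0)>Q_n(0)$. Let $k\ge1$ be the first time at which $w_k(x)>Q_k(x)$ for some $x$, and choose such an $x$. Then $w_k(x)>\eta/4$ and $|x|<3\sqrt n$. Assign to $(y,b)$ the pair $(k,K)$ with $x\in K$.

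Suppose that $(y',b')$, with paraboloid $Q'$ and point $x'$, receives the same pair. The function $\ell:=Q_k-Q'_k$ is affine and does not depend on $k$. By the minimality of $k$,
\[
w_{k-1}\le\min(Q_{k-1},Q'_{k-1})=Q_{k-1}-\ell^+ .
\]
Choose $\mu\in\Theta$ with $\mu w_{k-1}(x)>Q_k(x)$. Since $\mu Q_{k-1}\le Q_k+C/n$, we get
\begin{equation}\label{kink}
\mu(\ell^+)(x)\le C/n .
\end{equation}
Jensen's inequality gives $\ell(x)\le C/n$, and by symmetry $\ell(x')\ge-C/n$. Hence
\[
|\ell(x)|\le C/n+|D\ell|\,|x-x'|.
\]
By Assumption \ref{ass}, $\int(e\cdot z)^+\mu(dz)\ge c_1>0$ for all unit vectors $e$ and all $\mu\in\Theta$. So \eqref{kink} also gives $c_1|D\ell|\le|\ell(x)|+C/n$. If the cubes have diameter at most $c_1/2$, we conclude that $|D\ell|+|\ell(x)|\le C/n$.

This means that $|y'-y|\le C$ and that, given $y'$, the number $b'$ lies in an interval of length $C/n$. The parameters assigned to one pair are thus contained in a set of measure $C/n$. The set of all parameters has measure $c\eta(\eta n)^{d/2}$, and the lemma follows.
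\end{proof}

The next lemma turns continuity on the scale of one step into continuity on the scale $\sqrt n$.

\begin{lemma}\label{equi}
For all $L>0$ and $\eta\in(0,1)$ there are $\delta>0$ and $n_0$ with the following property. If $|\psi|\le1$ and $\psi$ is $L$-Lipschitz on $\X$, then
\[
|\T^n\psi(x+z)-\T^n\psi(x)|\le\eta\qquad\text{for }n\ge n_0,\ x,z\in\X,\ |z|\le\delta\sqrt n .
\]
\end{lemma}

\begin{proof}
The functions $v_k:=\T^k\psi$ are $L$-Lipschitz and bounded by $1$. By sublinearity, $w_k:=v_k(\cdot+z)-v_k$ satisfies $w_{k+1}\le\T w_k$. By translation and symmetry, it suffices to exclude $w_n(0)>\eta$. In that case Lemma \ref{contact} and the Lipschitz bound give, for large $n$,
\begin{equation}\label{L1low}
I:=n^{-1-d/2}\sum_{k=1}^n\int_{B(0,4\sqrt n)}|w_k|\ \ge\ c(\eta,L)>0 .
\end{equation}

We now bound $I$ from above. Fix $\varepsilon\in(0,1)$ and $m=\lfloor\varepsilon n\rfloor$. For $k\ge m$ put $\tilde v_k:=\mu_0^{*m}v_{k-m}$, so that $\tilde v_k\le v_k$. For $B=B(0,5\sqrt n)$ we have
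\[
\Big|\int_B\tilde v_k-\int_Bv_{k-m}\Big|\le C\sqrt m\,n^{(d-1)/2}.
\]
Summing in $k$ and telescoping,
\[
\sum_{k=m}^n\int_B|v_k-\tilde v_k|=\sum_{k=m}^n\int_B(v_k-\tilde v_k)\le C\sqrt\varepsilon\,n^{1+d/2}.
\]

Let $\varphi_m$ be the centered Gaussian density with the covariance of $\mu_0^{*m}$. The classical local limit theorem \cite{Spitzer,Stone} says that the mass which $\mu_0^{*m}$ gives to a cube of fixed size (in case (b), to a point) differs from the integral of $\varphi_m$ over it by $o(m^{-d/2})$, uniformly in the position. Summing over small cubes gives $\int f\,d\mu_0^{*m}-\int_\X f\varphi_m\to0$, uniformly over $L$-Lipschitz $f$ with $|f|\le1$. Consequently
\[
|\tilde v_k(\cdot+z)-\tilde v_k|\le C|z|/\sqrt m+o(1).
\]
The terms with $k<m$ contribute at most $C\varepsilon$ to $I$. Altogether, for $\delta\le1$,
\[
I\le C\sqrt\varepsilon+C\delta/\sqrt\varepsilon+o(1).
\]
Choosing $\varepsilon$, then $\delta$, then $n_0$, we contradict \eqref{L1low}.
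\end{proof}

\section{Barriers for the monotone scheme}\label{sec-scheme}

Fix $q\in(0,p]$ and put $H(y):=\langle y\rangle^{-q}$. We begin with a weighted consistency estimate.

\begin{lemma}\label{consist}
Let $0<\gamma\le\min(1,p-2)$. Let $F$ be bounded, and suppose that for every $y$ the $C^{1+\gamma}$ norm of $DF$ on $B(y,\langle y\rangle/2)$ is at most $CH(y)$. For $\gamma=1$ we mean the $C^{1,1}$ norm. Then, for $t\ge1$, the function $f=F(\cdot/\sqrt t)$ satisfies
\[
|\T f-f-G(D^2f)|\le Ct^{-1-\gamma/2}H(\cdot/\sqrt t).
\]
\end{lemma}

\begin{proof}
Let $R(z)$ be the difference between $F(y+z)$ and its second order Taylor polynomial at $y$. If $|z|<\langle y\rangle/2$, then $|R(z)|\le CH(y)|z|^{2+\gamma}$. Otherwise
\[
|R(z)|\le C+CH(y)|z|^2\le CH(y)|z|^p,
\]
because $q\le p$. Put $z=X/\sqrt t$, integrate against $\mu\in\Theta$, and take the supremum.
\end{proof}

\subsection{Construction of the barriers}

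\begin{proposition}\label{barrier}
Let $2\alpha<q\le p$. There are $\delta,K>0$ such that, for $0<\varepsilon\le1/(2K)$ and $N\ge N_0(\varepsilon)$, the functions
\[
W^\pm(t,x):=t^{-\alpha}\big[(1\mp K\varepsilon_t)\Psi\pm\varepsilon_tH\big](x/\sqrt t),\qquad\varepsilon_t:=\varepsilon(N/t)^\delta,
\]
satisfy
\[
\T W^+(t,\cdot)\le W^+(t+1,\cdot),\qquad \T W^-(t,\cdot)\ge W^-(t+1,\cdot)\qquad(t\ge N).
\]
The first inequality holds, with the same constants, for every centered family that obeys the same $p$-th moment bound and whose function $G$ is smaller.
\end{proposition}

\begin{proof}
Decrease the exponent $\gamma$ of Proposition \ref{known} so that $\gamma\le p-2$, and fix $0<\delta<\min(\gamma/2,\,q/2-\alpha)$. By the equation for $\Psi$ and the sublinearity of $G$, with $y=x/\sqrt t$,
\[
\pm\big(\partial_tW^\pm-G(D^2W^\pm)\big)\ge
t^{-\alpha-1}\varepsilon_t\Big[K\delta\Psi-(\alpha+\delta)H-\tfrac12y\cdot DH-G(D^2H)\Big](y).
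\]
As $|y|\to\infty$, the last three terms in the bracket add up to $(q/2-\alpha-\delta+o(1))H$. Since $\Psi>0$, the bracket is at least $cH$ everywhere once $K$ is large.

By Lemma \ref{consist} and the bound $|\partial_t^2W^\pm|\le Ct^{-\alpha-2}H(y)$, the difference $W^\pm(t+1,\cdot)-\T W^\pm(t,\cdot)$ equals $\partial_tW^\pm-G(D^2W^\pm)$ up to an error of at most $Ct^{-\alpha-1-\gamma/2}H(y)$. If $N^{\gamma/2}\ge C/(c\varepsilon)$, then $Ct^{-\gamma/2}\le c\varepsilon_t$ for all $t\ge N$. This proves both inequalities. Decreasing $G$ only improves the first.
\end{proof}

\begin{corollary}\label{bounds}
Let $2\alpha<q\le p$.

(i) For $r\ge1$, $k\ge0$ and $s=\sqrt{k+r^2}$,
\[
\T^k[H(\cdot/r)]\le C(r/s)^{2\alpha}H(\cdot/s).
\]

(ii) If $0\le\phi\le H$, then $n^\alpha\T^n\phi(\sqrt n\,\cdot)\le C\Psi+o(1)H$.

(iii) There is $R$ such that, if $\phi\ge0$ and $\phi\ge1$ on $B(0,R)$, then $n^\alpha\T^n\phi(\sqrt n\,\cdot)\ge c\Psi-o(1)H$.
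\end{corollary}

\begin{proof}
Take $\varepsilon=1/(2K)$. For (i), let $N=N_0r^2$. Then $H(\cdot/r)\le CN^\alpha W^+(N,\cdot)$. Iterate Proposition \ref{barrier} and use $\Psi\le CH$. Taking $r=1$ and using $\varepsilon_t\to0$ gives (ii). Finally, $W^-(N_0,\cdot)$ is bounded, and is negative outside some ball $B(0,R)$. So $\phi\ge cW^-(N_0,\cdot)$ in (iii), and we iterate again.
\end{proof}

\subsection{Convergence of the rescaled scheme}\label{sec-llt}

We prove Theorem \ref{main}(iii). Take $q=p$. Suppose first that $\phi\ne0$ is Lipschitz, and put
\[
v_n:=\T^n\phi,\qquad g_n(y):=n^\alpha v_n(\sqrt n\,y)\quad(y\in\X/\sqrt n).
\]

\emph{Step 1. Bounds.} By the classical local limit theorem, for some $k$ the function $v_k\ge\mu_0^{*k}\phi$ has a positive lower bound on $\X\cap B(0,R)$. Corollary \ref{bounds} then gives
\begin{equation}\label{twosided}
c\Psi-o(1)H\le g_n\le C\Psi+o(1)H .
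\end{equation}

\emph{Step 2. Compactness.} For $|z|\le1$ we have $|\phi(\cdot+z)-\phi|\le C|z|H$. By sublinearity and Corollary \ref{bounds}(i), the functions $n^\alpha v_n$ are uniformly bounded and uniformly Lipschitz. Apply Lemma \ref{equi} to a fixed multiple of $n^\alpha v_{\lfloor n/2\rfloor}$, for the remaining $\lceil n/2\rceil$ steps. It shows that $(g_n)$ is asymptotically equicontinuous.

Call a continuous function $g$ a \emph{limit point} if $\sup|g_n-g|/H\to0$ along a subsequence, the supremum being taken over $\X/\sqrt n$. By the Arzel\`a--Ascoli theorem, \eqref{twosided}, and the fact that $\Psi/H\to0$ at infinity, every subsequence has a limit point. All limit points satisfy $c\Psi\le g\le C\Psi$. In particular, they form a set which is closed under locally uniform convergence.

\emph{Step 3. A self-similar limit point.} Let $g$ be a limit point, and let $t\ge2$ be an integer. We have
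\[
g_{tn}(y)=t^\alpha\,\E\big[g_n(\sqrt t\,y+S_{(t-1)n}/\sqrt n)\big].
\]
Peng's central limit theorem, applied to the bounded uniformly continuous function $g$, shows that $t^\alpha P_{t-1}g(\sqrt t\,\cdot)$ is a limit point as well. Let $t\to\infty$. By Proposition \ref{known}(ii), some $m\Psi$ is a limit point, and $m>0$ by Step 2.

\emph{Step 4. Stability.} Given $\varepsilon\le1/(2K)$, choose $N\ge N_0(\varepsilon)$ with $|g_N-m\Psi|\le\frac12m\varepsilon H$. Then the inequalities
\[
\frac m{1+K\varepsilon}W^-(n,\cdot)\le v_n\le\frac m{1-K\varepsilon}W^+(n,\cdot)\quad\text{on }\X
\]
hold for $n=N$. By Proposition \ref{barrier} they hold for all $n\ge N$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\sup|g_n-m\Psi|\to0$. Set $\mathcal M(\phi):=m$.

A general $\phi$ is a uniform limit of nonnegative Lipschitz functions with a common compact support. Since $n^\alpha|\T^n\phi-\T^n\phi'|\le C\sup(|\phi-\phi'|/H)$, the convergence extends to $\phi$. Monotonicity and sublinearity of $\mathcal M$ are inherited from $\T^n$. Positivity follows from the Lipschitz case by monotonicity. Translation invariance follows from the uniformity in $x$. \qed

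\section{Convergence rate of the monotone scheme}\label{sec-rate}

In this section $\kappa<1$, so that $2\lambda<1$. We put $h(s):=\langle s\rangle^{-1}$ and note that
\begin{equation}\label{peetre}
h(s+s')\le(1+|s'|)\,h(s).
\end{equation}

\subsection{Probabilities of thin sets}

\begin{lemma}\label{slab}
Let $\ell(x)=e\cdot x-b$ with $|e|=1$. For $r\ge1$, $k\ge1$ and $s=\sqrt{k+r^2}$,
\begin{align}
\T^k[h(\ell/r)]&\le C(r/s)^{2\lambda}h(\ell/s),\label{slab1}\\
\E\big[h(\ell(S_k)/r)\,(1+|S_k|/\sqrt k)\big]&\le C(r/\sqrt k)^{2\lambda}.\label{slab2}
\end{align}
The constants do not depend on $e$ or $b$.
\end{lemma}

\begin{proof}
The function $G$ of $e\cdot X/\bar\sigma_e$ is at most $G_\kappa$. So \eqref{slab1} is Corollary \ref{bounds}(i) for $G_\kappa$ with $q=1$, since that estimate uses only $W^+$.

For \eqref{slab2} we may assume that $r$ is an integer and $r\le\sqrt k$. Put $r_j=2^jr$, $t_0=0$, and $t_j=\min(k,r_j^2)$ for $j\ge1$. Then $S_k$ is the sum of the increments $Z_j:=S_{k-t_j}-S_{k-t_{j+1}}$ over those $j$ with $t_j<k$. We condition successively and use \eqref{slab1}, then \eqref{peetre}, then \eqref{slab1}:
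\begin{align*}
\E\big[|Z_j|\,h(\ell(S_k)/r)\big]
&\le C(r/r_j)^{2\lambda}\,\E\big[|Z_j|\,h(\ell(S_{k-t_j})/r_j)\big]\\
&\le C(r/r_j)^{2\lambda}\,r_j\,\E\big[h(\ell(S_{k-t_{j+1}})/r_j)\big]
\le Cr_j(r/\sqrt k)^{2\lambda}.
\end{align*}
The last step uses $k-t_{j+1}+r_j^2\ge k/4$. The sum of these $r_j$ is at most $2\sqrt k$.
\end{proof}

Let $A$ be convex, with $\emptyset\ne A\ne\R^d$. Let $\mathsf d_A$ be its signed distance function, negative inside $A$. This function is convex, and $|\mathsf d_A|=\dist(\cdot,\partial A)$. For $s\in\R$ put $A^s:=\{\mathsf d_A\le s\}$. For $s\ge0$ we have $\mathsf d_{A^s}=\mathsf d_A-s$.

\begin{lemma}\label{shell}
For $\varepsilon>0$, $r\ge1$, $k\ge0$ and $s=\sqrt{k+r^2}$,
\[
\T^k[h(\mathsf d_A/r)]\le C_\varepsilon(r/s)^{2\lambda-\varepsilon}\,h(\mathsf d_A/s).
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is an integer. Fix an integer $L\ge2$ and a unit vector $e$. Let $F$ be the closed set of points of $\partial A$ at which some outer unit normal lies within $L^{-2}$ of $e$, and suppose that $F\ne\emptyset$. By convexity,
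\begin{equation}\label{flat}
|e\cdot(y-y')|\le L^{-2}|y-y'|\qquad(y,y'\in F).
\end{equation}
Write $f=\dist(\cdot,F)$ and $m=(L^2-1)r^2$. We claim that
\begin{equation}\label{onestep}
\T^m[h(f/r)]\le C_1L^{-2\lambda}\,h(f/(Lr)),
\end{equation}
with $C_1$ independent of $L$.

Fix $x$ and put $Y:=h(f(x+S_m)/r)\,(|S_m|+Lr)$. Since $f(x)\le f(x+S_m)+|S_m|$,
\[
(f(x)+Lr)\,h(f(x+S_m)/r)\le r+Y .
\]
So it suffices to show that $\E[Y]\le CL^{1-2\lambda}r$. The event $|S_m|>L^2r$ contributes at most $2\E[|S_m|^2]/(L^2r)\le Cr$. On the event $f(x+S_m)\ge Lr$ the factor $h$ is at most $1/L$, so this event also contributes at most $Cr$.

Off these two events, a point of $F$ nearest to $x+S_m$ lies in $B(x,2L^2r)$. By \eqref{flat}, the set $F\cap B(x,2L^2r)$ lies within $4r$ of a fixed hyperplane $\{\ell=0\}$. Hence $h(f(x+S_m)/r)\le Ch(\ell(x+S_m)/r)$. By \eqref{slab2}, the remaining contribution is at most $CL^{1-2\lambda}r$. This proves \eqref{onestep}.

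Choose $L$ with $C_1\le L^\varepsilon$. Apply \eqref{onestep} at the scales $r,Lr,\dots,L^{j-1}r$, where $j$ is the largest integer with $L^jr\le s$. By \eqref{peetre}, the remaining steps cost a factor depending only on $L$. This proves the assertion with $f$ in place of $\mathsf d_A$.

Finally, let $e$ run through a finite $L^{-2}$-net of the sphere. The corresponding sets $F$ cover $\partial A$, so $|\mathsf d_A|$ is the minimum of the functions $f$. Sublinearity completes the proof.
\end{proof}

We define the \emph{thickness} of $A$, as seen from the origin at time $n$, by
\[
\rho:=\min\Big\{\frac{\sqrt n}2,\ \sup_x\frac{\dist(x,A^c)}{1+|x|/\sqrt n}\Big\}.
\]
The next lemma confines the loss in Lemma \ref{shell} to the scales below $\rho$.

\begin{lemma}\label{thin}
(i) If $s\ge\max(1,\rho)$, $|x|\le\sqrt n$ and $n/4\le k\le n$, then
\[
\V(x+S_k\in A^s)\le C(s/\sqrt n)^{2\lambda}.
\]
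The same holds for $x+\sqrt t\,\xi$ with real $t\in[n/4,n]$.

(ii) If $\rho\ge1$, $r\ge1$ and $n/2\le k\le n$, then
\[
\T^k[h(\mathsf d_A/r)](0)\le C_\varepsilon\,\rho^\varepsilon(r/\sqrt n)^{2\lambda}.
\]
\end{lemma}

\begin{proof}
If $\rho=\sqrt n/2$, then (i) is trivial and (ii) follows from Lemma \ref{shell}. So let $\rho<\sqrt n/2$.

(i) For $R=1,2,4,\dots$, the convex set $A^s\cap B(0,2R\sqrt n)$ contains no ball of radius larger than $s+(1+2R)\rho\le4Rs$. By John's ellipsoid theorem, it lies in a slab of width $CRs$. If $R\ge2$ and $|x+S_k|\ge R\sqrt n$, then $|S_k|\ge R\sqrt n/2$. Splitting into dyadic annuli and using \eqref{slab2}, we get
\[
\V(x+S_k\in A^s)\le C\sum_RR^{-1}(Rs/\sqrt n)^{2\lambda}.
\]
The series converges because $2\lambda<1$. For the G-normal family, \eqref{slab2} extends to real times by scaling, so the same argument applies.

(ii) If $r\ge\rho$, apply (i) to the bound $h(\mathsf d_A/r)\le2\sum_{j\ge0}2^{-j}\mathbf 1_{A^{2^jr}}$. This works for every $k\in[n/4,n]$, and gives no factor $\rho^\varepsilon$. If $r<\rho$, first apply Lemma \ref{shell} for $\lfloor\rho^2\rfloor\le n/4$ steps. The result is at most $C_\varepsilon(r/\rho)^{2\lambda-\varepsilon}h(\mathsf d_A/\rho)$. Then use the first case for the remaining steps.
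\end{proof}

\subsection{Upper bound for the approximation error}\label{sec-upper}

Let $p\ge4$. We need an error bound for smooth data, which is proved in the Appendix.

\begin{lemma}\label{smooth}
If $\psi$ is bounded and $|D^2\psi|\le1$, then $|\T^k\psi-P_k\psi|\le C\sqrt k$.
\end{lemma}

We also need a tail bound of Fuk--Nagaev type. For every $\nu\ge4$,
\begin{equation}\label{tail}
\V(|S_k|>\tau)\le C_\nu\big(k\tau^{-4}+(\sqrt k/\tau)^\nu\big)\qquad(\tau>0).
\end{equation}
To see this, truncate the increments at $\tau$. This changes $S_k$ with probability at most $Ck\tau^{-4}$. Recentering shifts the sum by at most $Ck\tau^{-3}$, which is below $\tau/2$ unless \eqref{tail} is trivial. By Rosenthal's inequality for martingales, the recentered sum has $\nu$-th moment at most $C_\nu(k^{\nu/2}+k\tau^{\nu-4})$. Markov's inequality gives \eqref{tail}.

\begin{proof}[Proof of Theorem \ref{main}(i) for $p\ge4$]
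After rescaling $A$, we must compare $\V(S_n\in A)$ with $\V(\sqrt n\,\xi\in A)$. Let $\rho_0$ be a large constant. If $\rho\le\rho_0$, both are at most $Cn^{-\lambda}$ by Lemma \ref{thin}(i), and so are the lower probabilities. Assume that $\rho>\rho_0$, and put
\[
r_0:=\lceil\rho^{1-2\lambda}\rceil,\qquad\varepsilon:=(1-2\lambda)^2/4 .
\]
We choose $\rho_0$ so that $r_0\le\rho/64$. Let $\psi_\pm$ be the convolution of the indicator of $A^{\pm r_0}$ with a standard mollifier supported in $B(0,r_0/2)$. Then
\[
\mathbf 1_{A^{-2r_0}}\le\psi_-\le\mathbf 1_A\le\psi_+\le\mathbf 1_{A^{2r_0}},\qquad|D^2\psi_\pm|\le Cr_0^{-2}.
\]

\emph{Step 1. The cost of smoothing.} Choose $x_0$ such that $b:=\dist(x_0,A^c)\ge\frac12\rho(1+|x_0|/\sqrt n)$, and put $\theta:=4r_0/b$. Then
\[
\theta(1+|x_0|/\sqrt n)\le8r_0/\rho\le1/8 .
\]
For $x\in A^{2r_0}$, convexity gives $\mathsf d_A((1-\theta)x+\theta x_0)\le2r_0-\theta b=-2r_0$. Therefore $\psi_+(x)\le\psi_-((1-\theta)x+\theta x_0)$ for all $x$. With $u(t,\cdot)=P_t\psi_-$, this gives
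\[
P_n\psi_+(0)\le u((1-\theta)^2n,\theta x_0).
\]
By Lemma \ref{thin}(i), $0\le u\le C(\rho/\sqrt n)^{2\lambda}$ on $[n/4,n]\times B(0,\sqrt n)$. The interior bounds on $\partial_tu$ and $Du$ from Proposition \ref{known}(i) now yield
\begin{equation}\label{step1}
P_n\psi_+(0)-P_n\psi_-(0)\le C\,\frac{r_0}\rho\Big(\frac\rho{\sqrt n}\Big)^{2\lambda}\le Cn^{-\lambda}.
\end{equation}

\emph{Step 2. The error at one scale.} Let $\psi$ be $\psi_+$ or $\psi_-$. Put $r_j=2^jr_0$, $t_0=0$, and $t_j=\min(n,r_j^2)$ for $j\ge1$. For $t_j<n$ define
\[
E_j:=\T^{t_{j+1}-t_j}P_{t_j}\psi-P_{t_{j+1}}\psi .
\]
We have $|D^2P_{t_j}\psi|\le Cr_j^{-2}$; for $j\ge1$ this is Proposition \ref{known}(i). Lemma \ref{smooth} gives
\begin{equation}\label{Ej}
|E_j|\le C/r_j .
\end{equation}
Suppose that $\tau:=|\mathsf d_A(x)|\ge8r_j^{1+\varepsilon}$. Then $\psi$ is constant on $B(x,\tau/2)$. Compare both terms of $E_j(x)$ with this constant, using \eqref{tail} for $\Theta$ and for $\Theta_G$, with $\nu=1+1/\varepsilon$. We get
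\[
|E_j(x)|\le C\big(r_j^2\tau^{-4}+(r_j/\tau)^\nu\big)\le C/\tau .
\]
Together with \eqref{Ej}, this shows that everywhere
\[
|E_j|\le Cr_j^{-1}\,h(\mathsf d_A/r_j^{1+\varepsilon}).
\]

\emph{Step 3. Summation.} By telescoping and sublinearity, $|\T^n\psi-P_n\psi|\le\sum_j\T^{n-t_{j+1}}|E_j|$. If $t_{j+1}\le n/2$, Lemma \ref{thin}(ii) bounds the $j$-th term at the origin by
\[
C\rho^\varepsilon\,r_j^{-1+2\lambda(1+\varepsilon)}\,n^{-\lambda}.
\]
If $t_{j+1}>n/2$, then $r_j\ge c\sqrt n$, and the same bound follows from \eqref{Ej}. The exponent of $r_j$ is strictly less than $-(1-2\lambda)/2$. Hence
\begin{equation}\label{step3}
|\T^n\psi(0)-P_n\psi(0)|\le C\rho^\varepsilon r_0^{-(1-2\lambda)/2}n^{-\lambda}\le C\rho^{-\varepsilon}n^{-\lambda}\le Cn^{-\lambda}.
\end{equation}

The number $\V(S_n\in A)$ lies between $\T^n\psi_-(0)$ and $\T^n\psi_+(0)$. The number $\V(\sqrt n\,\xi\in A)$ lies between $P_n\psi_-(0)$ and $P_n\psi_+(0)$. So \eqref{step1} and \eqref{step3} prove the bound on $D_n$.

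For lower probabilities, apply the same argument to $-\psi_\pm$. Step 1 remains valid because $|P_t(-\psi_-)|\le P_t\psi_-$.
\end{proof}

\subsection{Lower bound for the approximation error}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The function $G$ of $e\cdot X/\bar\sigma_e$ is exactly $G_\kappa$. By Corollary \ref{bounds}(iii), there is $R$ such that, for large $n$,
\begin{equation}\label{low}
\V(|e\cdot S_n|\le R)\ge cn^{-\lambda},\qquad\V(|e\cdot\sqrt n\,\xi|\le R)\ge cn^{-\lambda}.
\end{equation}

In the lattice case, $e\cdot S_n$ takes a bounded number of values in $[-R,R]$. Some hyperplane therefore has upper probability at least $cn^{-\lambda}$ for $S_n$. For $\xi$, every hyperplane has upper probability zero, by \eqref{slab1} and scaling.

In the second case, fix $\delta\in(0,1)$. Conditioning on $S_{n-1}$ and using the density bound and \eqref{slab1}, we get
\[
\V(|e\cdot S_n|\le\delta)\le C\delta\,\E[h(e\cdot S_{n-1})]\le C\delta n^{-\lambda}.
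\]
On the other hand, \eqref{low} with $\lceil R^2n/\delta^2\rceil$ in place of $n$ gives
\[
\V(|e\cdot\sqrt n\,\xi|\le\delta)\ge c\delta^{2\lambda}n^{-\lambda}.
\]
Since $2\lambda<1$, a small fixed $\delta$ yields $D_n\ge cn^{-\lambda}$.

Finally, let $\Sigma$ be given. For $a\in\Sigma$ put $v=ae/\langle ae,e\rangle$ and $a'=a-\langle ae,e\rangle vv^{\top}$. Then $a'\ge0$ and $a'e=0$. Let $\zeta$ be symmetric on $\{0,\pm\bar\sigma_e\}$ with variance $\langle ae,e\rangle$. Let $Z$ be independent of $\zeta$ and uniform on $\{\pm1\}^d$. The vector $\zeta v+\sqrt{a'}Z$ has covariance $a$, and its component along $e$ is $\zeta$. Take for $\Theta$ the closed convex hull of these laws.
\end{proof}

\section{Some special cases}\label{sec-special}

\subsection{Dimension one: Comparison with \cite{Song26}}

Let $d=1$ and $p\ge3$. Song's theorem \cite{Song26}, in our scaling, states that
\[
|\T^k\psi-P_k\psi|\le C\operatorname{Lip}(\psi)(1+\log k)
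\]
for bounded Lipschitz $\psi$. Used at a single smoothing scale $r$, it gives an error of order $r^{-1}\log n+(r/\sqrt n)^{2\lambda}$ for intervals. The best choice of $r$ then yields only the exponent $\lambda/(1+2\lambda)$.

We use it instead in place of Lemma \ref{smooth} in section \ref{sec-upper}. Since $\operatorname{Lip}(P_{t_j}\psi)\le C/r_j$, it gives \eqref{Ej} with an extra factor $1+\log r_j$. The strict inequality for the exponent in Step 3 absorbs this factor. The bound \eqref{tail} holds with $\tau^{-3}$ in place of $\tau^{-4}$, which is enough for Step 2. Fourth moments were used nowhere else. This completes the proof of Theorem \ref{main}(i).

\subsection{Step functions: Comparison with \cite{HL}}

The slow rate in Theorem \ref{main}(ii) comes from thin sets. For the step functions considered in \cite{HL}, the barrier method gives the classical exponent, even under variance uncertainty. The bound has the form known for martingales with constant conditional variances \cite{Bolthausen}.

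\begin{proposition}
If $p\ge3$ and $|e|=1$, then for $n\ge2$
\[
\sup_{y\in\R}\big|\V(e\cdot S_n/\sqrt n\ge y)-\V(e\cdot\xi\ge y)\big|\le C\,\frac{\log n}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
By projection we may take $d=1$. Let $F$ be the distribution function whose density is proportional to $\exp(-y^2/2\sigma(y)^2)$, where $\sigma=\bar\sigma_e$ on $y<0$ and $\sigma=\underline\sigma_e$ on $y\ge0$. Then $F''$ is Lipschitz and $G(F'')+\frac12yF'=0$. With $H(y)=\langle y\rangle^{-3}$, set
\[
W^\pm(t,x):=F(y)\pm K_1t^{-1/2}H(y),\qquad y=\frac{x\pm K_2\log t}{\sqrt t}.
\]
We compute as in Proposition \ref{barrier}, using Lemma \ref{consist} with $\gamma=1$. This gives
\[
\pm\big(W^\pm(t+1,\cdot)-\T W^\pm(t,\cdot)\big)\ge t^{-3/2}\big[K_2F'+K_1J-(C_0+C't^{-1/2})H\big](y),
\]
where $J=-\frac12H-\frac12yH'-G(H'')$, and only $C'$ depends on $K_1$ and $K_2$.

We have $J/H\to1$ at infinity, and $F'>0$. Take $K_1=2C_0+2$. Choose $K_2$ so that $K_2F'+K_1J\ge(C_0+1)H$ everywhere. Then the bracket is nonnegative for all $t$ beyond some $t_0$.

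Since $H$ dominates the Gaussian tails of $F$, there is $b$ such that
\[
W^-(t_0,\cdot-b)\le\mathbf 1_{[0,\infty)}\le W^+(t_0,\cdot+b).
\]
Iterating gives $\V(x+S_n\ge0)=F(x/\sqrt n)+O(n^{-1/2}\log n)$, uniformly in $x$. The same argument applies to $\Theta_G$, with the same $F$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{smooth}}

Let $\Theta_1,\Theta_2$ be the families $\Theta,\Theta_G$ in either order, with operators $\T_1,\T_2$. We show that $\T_1^n\psi\le\T_2^n\psi+C\sqrt n$. We mollify $z_k:=\T_2^k\psi$ and, in the manner of Bernstein's method, subtract a multiple of its squared Hessian.

\emph{Step 1. Mollification.} The function $f:=z_k+|\cdot|^2/2$ is convex, and $|z_{k+1}-z_k|\le\sup|\T_2\psi-\psi|\le C$. For $R\ge1$ let $\chi_R$ be the probability density proportional to $e^{-\langle x/R\rangle}$. Then
\[
|D^j\chi_R|\le CR^{-j}\chi_R,\qquad\chi_R(x+y)\ge e^{-|y|}\chi_R(x).
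\]
Put $v_k:=z_k*\chi_R$ and $B_k:=D^2v_k$. Since $B_k+I=D^2f*\chi_R$ and $D^2f$ is a nonnegative matrix measure,
\[
B_k(x+y)+I\ge e^{-|y|}(B_k(x)+I)\ge0 .
\]
For $\mu\in\Theta_2$ we have $\mu v_k\le v_{k+1}\le v_k+C$. Taylor's formula therefore gives
\[
\int e^{-|y|}\langle(B_k(x)+I)y,y\rangle\,\mu(dy)\le C.
\]
By Assumption \ref{ass}, $\int e^{-|y|}yy^\top\mu(dy)\ge cI$. So $\Delta f*\chi_R=\operatorname{tr}(B_k+I)\le C$, and hence
\[
|D^{2+j}v_k|\le CR^{-j}\qquad(j=0,1,2).
\]
Moreover, $y\chi_R(y)=-D\tilde\chi(y)$ for a radial function $0\le\tilde\chi\le CR^2\chi_{2R}$. By convexity and integration by parts,
\[
0\le f*\chi_R(x)-f(x)\le\int y\cdot Df(x+y)\,\chi_R(y)\,dy\le CR^2\,\Delta f*\chi_{2R}(x)\le CR^2 .
\]
Thus $|v_k-z_k|\le CR^2$.

\emph{Step 2. A strict supersolution.} Fix $\mu\in\Theta_2$. The function $g:=v_{k+1}-\mu v_k$ is the convolution of a nonnegative function with $\chi_R$. So $g\ge0$ and $|D^2g|\le CR^{-2}g$. Since $B_{k+1}=\mu B_k+D^2g$ and the $B_k$ are bounded,
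\[
|B_{k+1}|^2\le|\mu B_k|^2+CR^{-2}g,
\]
where $|\cdot|$ is the Euclidean norm of matrices. Next, $B_k(x+y)=B_k(x)+DB_k(x)y+O(R^{-2}|y|^2)$. Non-degeneracy and the fourth moment bound then give the variance estimate
\[
\mu(|B_k|^2)-|\mu B_k|^2\ge c|D^3v_k|^2-CR^{-4}.
\]
Let $w_k:=v_k-c_0R^2|B_k|^2$. If the constant $c_0$ is small, the two terms containing $g$ have a nonnegative sum, and we obtain
\begin{equation}\label{gain}
w_{k+1}-\mu w_k\ge cR^2|D^3v_k|^2-CR^{-2}.
\end{equation}

\emph{Step 3. Change of family.} Put $\tilde w_k:=w_k*\chi_R$. In the convolution with $|B_k|^2$, place one derivative on $|B_k|^2$ and the others on $\chi_R$. This gives
\[
|D^3\tilde w_k|\le C|D^3v_k|*\chi_R,\qquad|D^4\tilde w_k|\le CR^{-2}.
\]
Also $|\tilde w_k-z_k|\le CR^2$ by Step 1. Given $\mu_1\in\Theta_1$, choose $\mu\in\Theta_2$ with the same covariance. Taylor's formula gives $|\mu_1\tilde w_k-\mu\tilde w_k|\le C|D^3\tilde w_k|+CR^{-2}$. With \eqref{gain},
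\[
\tilde w_{k+1}-\mu_1\tilde w_k\ge\big(cR^2|D^3v_k|^2-C|D^3v_k|\big)*\chi_R-CR^{-2}\ge-CR^{-2}.
\]
Hence $\T_1\tilde w_k\le\tilde w_{k+1}+CR^{-2}$. Iterating, $\T_1^n\psi\le z_n+C(R^2+nR^{-2})$. Take $R=n^{1/4}$. \qed

\end{document}
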